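\documentclass[11pt,reqno]{amsart}

\usepackage{fullpage, amsmath, amsthm, amssymb, mathrsfs}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\newcommand{\PF}{\mathrm{PF}}
\newcommand{\disp}{\mathrm{disp}}
\newcommand{\cm}{\mathrm{cm}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\lead}{\mathrm{lead}}
\newcommand{\F}{\mathscr F}
\newcommand{\PR}{\mathbb P}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Parking functions and Tutte polynomials: Letting the first car park last}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
On a one-way street with $n$ spots, $m$ cars arrive in turn, and each takes the first free spot at or beyond the one it prefers. The preferences form a parking function when no car is left without a spot. Kenyon and Yin expressed the enumerator of parking functions by critical left-to-right maxima and displacement through Tutte polynomials of complete graphs. Their proof quotes the case $m=n$, which Kosti\'c and Yan had derived from a theory of graph searching.

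We give a short proof of the whole identity from the definitions. When the first car is made to park last, the other cars split into two smaller parking functions, and the critical left-to-right maxima can be read off from the first car and the right-hand piece. The resulting recurrence is the one that the Tutte polynomial of a complete graph satisfies when a vertex is removed. The same step gives a bijection with rooted forests that carries both statistics, and it recovers the law of one coordinate of a random parking function.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The parking problem goes back to the work of Konheim and Weiss \cite{KW} on hashing. Its displacement statistic has since been tied to inversions of trees (Kreweras, \cite{Kr}), to the enumeration of connected graphs (Janson et al., \cite{JKLP}), and to the Tutte polynomial (Gessel and Sagan, \cite{GS}). Yan \cite{Yan} surveys these connections.

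Let $[n]=\{1,\dots,n\}$ and $[n]_0=\{0,1,\dots,n\}$. Cars $1,\dots,m$ drive, in this order, along a street with spots $1,\dots,n$. Car $i$ has a preference $\pi_i\in[n]$ and stops at the first free spot numbered $\pi_i$ or higher. We call $\pi=(\pi_1,\dots,\pi_m)$ a \emph{parking function} when every car finds such a spot, and we write $\PF(m,n)$ for the set of these sequences. Those with $m=n$ are \emph{classical}. For each $n\geq0$, the only element of $\PF(0,n)$ is the empty sequence.

Our subject is the following identity of Kenyon and Yin \cite[Theorem 2.6]{KeY}. For $s\geq1$ and $m\geq0$,
\begin{equation}\label{identity}
\sum_{\substack{a_1+\cdots+a_s=m\\ a_1,\dots,a_s\geq0}}\binom{m}{a_1,\dots,a_s}\prod_{t=1}^s T_{K_{a_t+1}}(x,y)
=\sum_{\pi\in\PF(m,m+s-1)}x^{\cm(\pi)}y^{\disp(\pi)}.
\end{equation}
Here $T_{K_{a+1}}$ is the Tutte polynomial of the complete graph on $a+1$ vertices, $\cm$ counts critical left-to-right maxima, and $\disp$ is the total displacement. All three are defined in Section \ref{comb}.

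The difficulty of (\ref{identity}) lies in the case $s=1$, which \cite{KeY} takes from Kosti\'c and Yan \cite{KoY}. We know of two proofs of that case. Kosti\'c and Yan construct algorithmic bijections between the spanning forests of a graph $G$ and its $G$-multiparking functions, express $T_G$ through an external activity attached to breadth-first search, and specialize to complete graphs. Chang, Ma and Yeh \cite{CMY} use the order in which such an algorithm visits the vertices to define the bridge vertices of a $G$-parking function. They follow these vertices through deletion and contraction, and then identify them with critical maxima when $G$ is complete. Both papers treat arbitrary graphs, which we do not.

The proof given here needs no search algorithm, no spanning trees or activities, and no graphical generalization of parking functions. It matches two known decompositions. On the graph side, removing one vertex gives a recurrence for $T_{K_{n+1}}$ (Gessel, \cite{Ge}; Pak, \cite{Pak}). On the parking side, removing one car gives the recurrence of Kreweras \cite{Kr} for the displacement enumerator. This second decomposition is the parking function shuffle of Diaconis and Hicks \cite{DH}, which also appears in \cite[Section 3.1]{KeY}. Closest to our argument is that of Stanley and Yin \cite[Section 2]{SY}, who split a parking function at the spot left for the last car and obtain a common recurrence for four statistics on parking functions and four on trees. The statistic $\cm$ is not among theirs. What we add is the observation that $\cm$ obeys a one-line rule under this decomposition, provided that the car removed is the \emph{first} one. We reprove the known ingredients, so our proof of (\ref{identity}) quotes no result.

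Section \ref{comb} begins with those ingredients (Lemmas \ref{criterion}--\ref{graphs}), establishes the rule for $\cm$ (Lemma \ref{first}), and deduces the identity (Theorem \ref{main}). The proof is complete at that point, and the remainder of the paper consists of consequences. We recover the count of graphs by edges (Corollary \ref{edges}) and give a bijection with forests (Theorem \ref{forests}). In Section \ref{random} the same change in the order of the cars yields the shuffle theorem of \cite{KeY} and the law of a single coordinate (Theorem \ref{shuffle} and Corollary \ref{law}).

\section{Parking functions, complete graphs, and rooted forests}\label{comb}

\subsection{Classical ingredients}\label{classical}

\begin{lemma}\label{criterion}
A sequence $\pi\in[n]^m$ is a parking function if and only if, for every $j\in[n]$, at most $n-j+1$ of its entries are $\geq j$. In particular, being a parking function does not depend on the order of the entries.
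\end{lemma}

\begin{proof}
The cars with preference $\geq j$ must fit into spots $j,\dots,n$, so the condition is necessary. Suppose that a car fails to park, and let $j,\dots,n$ be the longest run of occupied spots ending at $n$ at that moment. Either $j=1$ or spot $j-1$ is free. So the $n-j+1$ cars in the run and the failing car all have preference $\geq j$, and the condition is violated.
\end{proof}

The \emph{displacement} $\disp(\pi)$ is the sum, over all cars, of the spot taken minus the spot preferred. Let $\pi\in\PF(m,m+s-1)$. The $s-1$ spots that stay empty cut the street into $s$ runs of occupied spots, some possibly of length zero. Let $B_t$ be the set of cars in the $t$th run. The $t$th \emph{segment} $\pi^{(t)}$ lists their preferences in order of arrival, with the spots renumbered so that the run starts at $1$.

\begin{lemma}[see \cite{KW, KeY}]\label{segments}
Recording the sets $B_t$ and the segments $\pi^{(t)}$ is a bijection from $\PF(m,m+s-1)$ to the ordered partitions $(B_1,\dots,B_s)$ of $[m]$ into possibly empty blocks, each equipped with a classical parking function of length $|B_t|$. Moreover, $\disp(\pi)=\sum_t\disp(\pi^{(t)})$.
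\end{lemma}

\begin{proof}
No car tries a spot that stays empty. Hence each car prefers a spot of the run in which it parks, and it is blocked only by cars of that run. So $\pi^{(t)}$ is a classical parking function, in which each car travels as far as it does in $\pi$. For the inverse, lay out intervals of lengths $|B_1|,\dots,|B_s|$ with one spot between consecutive intervals, and translate the preferences accordingly. The cars of $B_t$ fill the $t$th interval without leaving it, so the separating spots stay empty.
\end{proof}

Give a graph $H$ with $v$ vertices, $e$ edges and $c$ components the weight
\[
w(H)=(x-1)^{c-1}(y-1)^{e-v+c}.
\]
By definition, the \emph{Tutte polynomial} $T_n(x,y):=T_{K_{n+1}}(x,y)$ is the sum of $w(H)$ over all simple graphs $H$ on $[n]_0$. Thus $T_0=1$, and $T_n(1,y)$ is the same sum restricted to connected graphs.

\begin{lemma}[Gessel \cite{Ge}, Pak \cite{Pak}]\label{graphs}
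For $n\geq1$,
\begin{equation}\label{recurrence}
T_n(x,y)=\sum_{k=1}^n\binom{n-1}{k-1}\,(x+y+\cdots+y^{k-1})\,T_{k-1}(1,y)\,T_{n-k}(x,y),
\end{equation}
where $x+y+\cdots+y^{k-1}$ means $x$ when $k=1$.
\end{lemma}

\begin{proof}
Given $H$ on $[n]_0$, remove vertex $0$ and let $C$ be the vertex set of the component containing $1$. There are $\binom{n-1}{k-1}$ possible sets $C$ of size $k$. For a given $C$, the graph $H$ consists of any connected graph $H'$ on $C$, any graph $H''$ on $[n]_0\setminus C$, and any set of edges from $0$ to $C$. If there are $r$ such edges, then $w(H)$ is $w(H')w(H'')$ multiplied by $x-1$ when $r=0$, and by $(y-1)^{r-1}$ when $r\geq1$. These factors add up to
\[
x-1+\sum_{r=1}^k\binom kr(y-1)^{r-1}=x-1+\frac{y^k-1}{y-1}=x+y+\cdots+y^{k-1},
\]
and the sums over $H'$ and $H''$ give $T_{k-1}(1,y)$ and $T_{n-k}(x,y)$.
\end{proof}

\subsection{Critical left-to-right maxima and the Tutte polynomial}\label{Tutte}

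Let $\pi\in\PF(n,n)$. An entry of value $j$ is a \emph{left-to-right maximum} when all earlier entries are smaller than $j$. It is \emph{critical} when $\pi$ has exactly $j-1$ entries below $j$ and exactly $n-j$ entries above $j$. The number of entries with both properties is $\cm(\pi)$. For a general parking function one sets $\cm(\pi)=\sum_t\cm(\pi^{(t)})$, as in \cite{KeY}.

Put $N_\pi(j)=\#\{i:\pi_i\leq j\}$. For classical $\pi$, Lemma \ref{criterion} says that $N_\pi(j)\geq j$ for $0\leq j\leq n$. If the value $j$ occurs in $\pi$, then $j-1\leq N_\pi(j-1)<N_\pi(j)$, and therefore
\begin{equation}\label{critical}
\text{an entry of value $j$ is critical}\iff N_\pi(j)=j.
\end{equation}

Now take $n\geq1$ and let car $1$ arrive last. By Lemma \ref{criterion}, a sequence $\pi\in[n]^n$ is a parking function exactly when cars $2,\dots,n$ all park and the one spot $k$ that they leave empty satisfies $\pi_1\leq k$. Applying Lemma \ref{segments} to $(\pi_2,\dots,\pi_n)$, we see that each $\pi\in\PF(n,n)$ arises exactly once from a choice of $k\in[n]$ followed by independent choices of
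\begin{itemize}
\item a first entry $\pi_1\in[k]$,
\item segments $\alpha\in\PF(k-1,k-1)$ and $\beta\in\PF(n-k,n-k)$,
\item one of the $\binom{n-1}{k-1}$ ways to interleave $\alpha$ and $\beta+k$ into $(\pi_2,\dots,\pi_n)$.
\end{itemize}
Here $\beta+k$ is $\beta$ with $k$ added to every entry.

\begin{lemma}\label{first}
In this decomposition,
\begin{equation}\label{rule}
\disp(\pi)=\disp(\alpha)+\disp(\beta)+k-\pi_1,\qquad
\cm(\pi)=\cm(\beta)+\one_{\{\pi_1=k\}}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\disp(\pi)=\binom{n+1}{2}-\sum_i\pi_i$, we may compute it with car $1$ arriving last. That car drives from $\pi_1$ to $k$, which gives the first formula. For the second, consider an entry of $\pi$ of value $j$ and use (\ref{critical}).

If $j<k$ and the entry is a left-to-right maximum, then $\pi_1\leq j$. Hence $N_\pi(j)=1+N_\alpha(j)>j$, and the entry is not critical.

If $j=k$, the entry can only be $\pi_1$. It is a left-to-right maximum, and it is critical because $N_\pi(k)=k$.

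If $j>k$, the entry comes from an entry $j-k$ of $\beta$. The $k$ entries that do not come from $\beta$ are all smaller than $j$, and $N_\pi(j)=k+N_\beta(j-k)$. So the entry is a critical left-to-right maximum of $\pi$ exactly when it is one of $\beta$.
\end{proof}

\begin{example}\label{running}
Let $n=6$ and $(\pi_2,\dots,\pi_6)=(1,5,2,6,4)$. These cars leave spot $k=3$ empty, with $\alpha=(1,2)$ and $\beta=(2,3,1)$. For $\pi_1=3,2,1$, the monomial $x^{\cm(\pi)}y^{\disp(\pi)}$ is $x^3$, $x^2y$, $x^2y^2$ respectively. The total is $(x+y+y^2)\,x^2$, where $x^2$ records the critical left-to-right maxima of $\beta$. Those of $\alpha$ do not count.
\end{example}

\begin{theorem}[Kenyon and Yin \cite{KeY}; Kosti\'c and Yan \cite{KoY} for $s=1$]\label{main}
Identity (\ref{identity}) holds for all integers $s\geq1$ and $m\geq0$.
\end{theorem}

\begin{proof}
Let $P_n(x,y)=\sum_{\pi\in\PF(n,n)}x^{\cm(\pi)}y^{\disp(\pi)}$. By Lemma \ref{first}, the choices $\pi_1=k,k-1,\dots,1$ contribute $x,y,\dots,y^{k-1}$, the choice of $\alpha$ contributes $P_{k-1}(1,y)$, and the choice of $\beta$ contributes $P_{n-k}(x,y)$. There are $\binom{n-1}{k-1}$ interleavings, so the polynomials $P_n$ satisfy (\ref{recurrence}). Since $P_0=T_0=1$, induction gives $P_n=T_n$ for all $n$. Both statistics are sums over segments, so (\ref{identity}) follows from Lemma \ref{segments} with $a_t=|B_t|$.
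\end{proof}

Fix $s$ vertices $\rho_1,\dots,\rho_s$ outside $[m]$ and call them \emph{roots}.

\begin{corollary}[{\cite[Theorem 2.9]{KeY}}]\label{edges}
For $r\geq0$, the sum of $\binom{\disp(\pi)}{r}$ over $\PF(m,m+s-1)$ counts the graphs on $[m]\cup\{\rho_1,\dots,\rho_s\}$ with $m+r$ edges in which every component contains exactly one root.
\end{corollary}

\begin{proof}
At $x=1$ and $y=1+u$, the left side of (\ref{identity}) is the sum of $u^{e-m}$ over the graphs with exactly one root in each component, where $e$ is the number of edges. Compare the coefficients of $u^r$.
\end{proof}

\subsection{One-to-one correspondence with rooted forests}

Let $\F(m+s,s)$ be the set of forests on $[m]\cup\{\rho_1,\dots,\rho_s\}$ with exactly one root in each tree. For such a forest, $\inv(F)$ counts the pairs $i<j$ in $[m]$ for which $i$ is a descendant of $j$. Let $\lead(F)$ count the children of roots that have no smaller descendant. The tree decomposition used next is that of Kreweras \cite{Kr}; see also \cite{SY}. Lemma \ref{first} shows that the bijection it produces carries $\cm$ as well as $\disp$.

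\begin{theorem}\label{forests}
There is an explicit bijection $\Phi:\PF(m,m+s-1)\to\F(m+s,s)$ such that
\[
\inv(\Phi(\pi))=\disp(\pi),\qquad \lead(\Phi(\pi))=\cm(\pi).
\]
\end{theorem}

\begin{proof}
First let $s=1$ and call the root $0$. The case $m=0$ is trivial. For $m\geq1$ and a tree $F$ on $[m]_0$, define $C$ and $k=|C|$ as in Lemma \ref{graphs}. Exactly one vertex $v\in C$ is a child of $0$. Let $d\in\{0,\dots,k-1\}$ be the number of elements of $C$ smaller than $v$. Deleting the edge $0v$ leaves a tree $F'$ on $C$ rooted at $v$ and a tree $F''$ rooted at $0$. In each of them, rename the root $0$ and rename the other vertices $1,2,\dots$ in increasing order. Every choice of $(C,d,F',F'')$ with trees of the right sizes comes from exactly one $F$, and
\[
\inv(F)=\inv(F')+\inv(F'')+d,\qquad \lead(F)=\lead(F'')+\one_{\{d=0\}}.
\]
Define $\Phi(\pi)$ recursively as the tree for which $C$ consists of car $1$ and the cars of $\alpha$, and
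\[
d=k-\pi_1,\qquad F'=\Phi(\alpha),\qquad F''=\Phi(\beta).
\]
By induction and (\ref{rule}), $\Phi$ is a bijection with the stated properties.

For general $s$, apply $\Phi$ to each segment $\pi^{(t)}$, rename its root $\rho_t$, and rename its other vertices by the elements of $B_t$ in increasing order. This is a bijection by Lemma \ref{segments}, and all four statistics add over $t$.
\end{proof}

In particular, the displacement and inversion enumerators agree, which is \cite[Theorem 2.7]{KeY}. The parking function $(2,1,5,2,6,4)$ of Example \ref{running} has monomial $x^2y$. It is sent to the tree in which $0$ has children $2,3,5$, vertex $2$ has children $1,4$, and vertex $3$ has child $6$. The only inversion is $(1,2)$, and $\lead$ counts the vertices $3$ and $5$.

\section{Consequences for random parking functions}\label{random}

Letting car $1$ arrive last is just as effective when $m<n$. The next two results are known, and we include them because they now take only a few lines. Throughout, $1\leq m\leq n$.

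\begin{theorem}[{\cite[Theorem 3.4]{KeY}; Diaconis and Hicks \cite{DH} for $m=n$}]\label{shuffle}
Let $n-m+1\leq k\leq n$. The set $\{j:(j,\pi_2,\dots,\pi_m)\in\PF(m,n)\}$ equals $[k]$ if and only if $(\pi_2,\dots,\pi_m)$ is an interleaving of $\alpha$ and $\beta+k$ for some $\alpha\in\PF(m-n+k-1,k-1)$ and $\beta\in\PF(n-k,n-k)$.
\end{theorem}

\begin{proof}
By Lemma \ref{criterion} we may let car $1$ arrive last. The set in question is then $[k]$ exactly when cars $2,\dots,m$ all park and $k$ is the last spot that they leave empty. No car tries a spot that stays empty. So this happens exactly when $n-k$ of these cars prefer spots after $k$ and fill them, while the other $m-n+k-1$ prefer spots before $k$ and park before $k$.
\end{proof}

For the last statement we use the formula $|\PF(a,b)|=(b-a+1)(b+1)^{a-1}$, valid for $0\leq a\leq b$ (Konheim and Weiss, \cite{KW}).

\begin{corollary}[{\cite[Corollary 3.6]{KeY}}]\label{law}
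If $\pi$ is uniformly distributed on $\PF(m,n)$ and $j\in[n]$, then
\[
\PR(\pi_1=j)=\frac{1}{(n+1)^{m-1}}\sum_{r=0}^{\min(n-j,\,m-1)}\binom{m-1}{r}(n-r)^{m-r-2}(r+1)^{r-1}.
\]
\end{corollary}

\begin{proof}
Sort the parking functions with $\pi_1=j$ by the last spot $k=n-r$ left empty by cars $2,\dots,m$. We need $k\geq j$ and $r\leq m-1$. By Theorem \ref{shuffle}, there are $\binom{m-1}{r}$ interleavings, $(n-m+1)(n-r)^{m-r-2}$ choices of $\alpha$, and $(r+1)^{r-1}$ choices of $\beta$. Sum over $r$ and divide by $|\PF(m,n)|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CMY} H. Chang, J. Ma and Y.-N. Yeh, Tutte polynomials and $G$-parking functions, \emph{Adv. in Appl. Math.} 44 (2010), 231--242. arXiv:0812.2817.

\bibitem{DH} P. Diaconis and A. Hicks, Probabilizing parking functions, \emph{Adv. in Appl. Math.} 89 (2017), 125--155.

\bibitem{Ge} I. M. Gessel, Enumerative applications of a decomposition for graphs and digraphs, \emph{Discrete Math.} 139 (1995), 257--271.

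\bibitem{GS} I. M. Gessel and B. E. Sagan, The Tutte polynomial of a graph, depth-first search, and simplicial complex partitions, \emph{Electron. J. Combin.} 3(2) (1996), R9.

\bibitem{JKLP} S. Janson, D. E. Knuth, T. {\L}uczak and B. Pittel, The birth of the giant component, \emph{Random Structures Algorithms} 4 (1993), 233--358.

\bibitem{KeY} R. Kenyon and M. Yin, Parking functions: From combinatorics to probability, arXiv:2103.17180 (2021). Statement numbers refer to the 2021 preprint.

\bibitem{KW} A. G. Konheim and B. Weiss, An occupancy discipline and applications, \emph{SIAM J. Appl. Math.} 14 (1966), 1266--1274.

\bibitem{KoY} D. Kosti\'c and C. H. Yan, Multiparking functions, graph searching, and the Tutte polynomial, \emph{Adv. in Appl. Math.} 40 (2008), 73--97. arXiv:math/0607602.

\bibitem{Kr} G. Kreweras, Une famille de polyn\^omes ayant plusieurs propri\'et\'es \'enum\'eratives, \emph{Period. Math. Hungar.} 11 (1980), 309--320.

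\bibitem{Pak} I. Pak, Computation of Tutte polynomials of complete graphs, unpublished note.

\bibitem{SY} R. P. Stanley and M. Yin, Some enumerative properties of parking functions, \emph{Comb. Theory} 5(4) (2025), \#13. arXiv:2306.08681.

\bibitem{Yan} C. H. Yan, Parking functions, in \emph{Handbook of Enumerative Combinatorics} (M. B\'ona, ed.), CRC Press, 2015, Chapter 13.

\end{thebibliography}

\end{document}
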